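\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title[Hausdorff measures and dyadic approximation]{Entropy Estimates and the Hausdorff Theory of Dyadic Approximation on the Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J83; Secondary 11J86, 11J87, 28A78, 28A80}
\keywords{Cantor set, dyadic approximation, Hausdorff measure, entropy, Subspace Theorem}

\begin{document}

\begin{abstract}
We prove two results on dyadic approximation in the middle-third Cantor set $C$, of dimension $\gamma=\log2/\log3$. The first is a zero-full law for Hausdorff measures which contains Velani's zero-one law. For $\tau>1$ and $f(t)=t^\gamma(\log(1/t))^s$, it gives
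\[
\cH^f\{x\in C:\|2^nx\|<n^{-\tau}\text{ infinitely often}\}=
\begin{cases}0,&s<\tau-1,\\ \infty,&s\ge\tau-1.\end{cases}
\]
The second is the dimension formula conjectured by Bugeaud and Durand, in the whole range of exponents, for $C$ centred at a typical point. For almost every $z$ with respect to the Cantor measure, and every $v>0$,
\[
\dim_H\{x\in C-z:\|2^nx\|<2^{-vn}\text{ infinitely often}\}
=\max\Big\{\frac1{1+v}+\gamma-1,\,0\Big\}.
\]
\end{abstract}

\maketitle

\section{Introduction}

We write the points of the middle-third Cantor set $C$ as
\[
x=\sum_{j\ge1}\frac{2\omega_j}{3^j},\qquad \omega_j\in\{0,1\}.
\]
Under the Cantor measure $\mu$ the digits $\omega_j$ are independent and uniform. Put $\gamma=\log2/\log3$, and let $\|\cdot\|$ be the distance to $\ZZ$. Given a positive function $\psi$ and a real sequence $\mathbf y=(y_n)$, set
\[
W_2(\psi,\mathbf y)=\{x\in C:\|2^nx-y_n\|<\psi(2^n)\text{ for infinitely many }n\},
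\]
and $W_2(\psi)=W_2(\psi,\mathbf 0)$.

For denominators $3^n$, Levesley, Salp and Velani \cite{LSV} determined the Hausdorff measures of the analogous homogeneous sets, in connection with a problem of Mahler. For denominators $2^n$ and monotone $\psi$, Velani conjectured that $\mu(W_2(\psi))$ is $0$ or $1$ according as $\sum\psi(2^n)$ converges or diverges. Partial results were obtained in \cite{ACY,Baker,ABCY,DLWW}. When $\psi(2^n)=n^{-\tau}$, Bandi \cite{Bandi} proved that the measure is $0$ for $\tau>2-\gamma\approx1.369$ and $1$ for $\tau<(1-\gamma)/2\approx0.185$. Chow and Yu \cite{CY} then proved the conjecture.

These results do not say how large $W_2(\psi)$ is when it is $\mu$-null. Our first theorem answers this for all the functions $n^{-\tau}$, and for some that decay faster than any power. For large $t$, put
\[
R(t)=t^{1/(500\log\log t)}.
\]

\begin{theorem}\label{thm:measure}
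Let $f(t)=t^\gamma h(\log_2(1/t))$ be a dimension function, where $h$ is positive and non-decreasing and, for large $t$,
\begin{equation}\label{eq:h}
h(t+\sqrt t)\ll h(t),\qquad h(t)\le e^{R(t)}.
\end{equation}
Then, for every $\psi$ and every $\mathbf y$,
\[
\cH^f(W_2(\psi,\mathbf y))=
\begin{cases}
0,&\sum_n\psi(2^n)h(n)<\infty,\\[0.3em]
\cH^f(C),&\sum_n\psi(2^n)h(n)=\infty.
\end{cases}
\]
\end{theorem}

The function $\psi$ need not be monotone. The case $h=1$ is the form of Velani's conjecture proposed by Baker \cite{Baker}. It contains both theorems of \cite{Bandi} and the dyadic middle-third case of \cite{CY}. Our interest is in unbounded $h$, where $\cH^f(C)=\infty$. For instance, $h(t)=t^s$ gives the first formula of the abstract.

The Hausdorff dimension is expected to drop when the approximation is exponentially good. For $v>0$ let
\[
V(v)=\{x\in\RR:\|2^nx\|<2^{-vn}\text{ for infinitely many }n\}.
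\]
Bugeaud and Durand \cite{BD} conjectured that
\[
\dim_H(V(v)\cap C)=\max\Big\{\frac1{1+v}+\gamma-1,\,0\Big\}.
\]
Our second theorem proves this formula for every $v$, with the origin moved to a typical point of $C$.

\begin{theorem}\label{thm:dimension}
For $\mu$-almost every $z\in C$ and all $v>0$,
\[
\dim_H\big(V(v)\cap(C-z)\big)=\max\Big\{\frac1{1+v}+\gamma-1,\,0\Big\}.
\]
\end{theorem}

The dimension is therefore positive exactly when
\[
v<\frac{\gamma}{1-\gamma}\approx1.70951.
\]
The theorem depends on the arithmetic of the two bases. With $3$ in place of $2$, the dimension is at least $\gamma/(1+v)$ for every $z\in C$, since a point of $C$ may copy the digits of $z$ between the positions $n$ and $(1+v)n$. The conjecture of Bugeaud and Durand itself is the case $z=0$, which we do not prove. At exponential scales our method controls the distribution of $2^nx$ modulo one near its typical values, but not near a prescribed value.

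Each theorem rests on one estimate. For Theorem \ref{thm:measure} it is a version of
\[
\sum_{0<|\ell|\le e^{10R(n)}}|\widehat\mu(\ell2^n)|\longrightarrow0\qquad(n\to\infty).
\]
In contrast with the main estimates of \cite{Bandi,DLWW,CY}, there is no average over $n$. We use Stewart's method \cite{Stewart} of locating digit changes, as do \cite{ACY,CY}, and then treat all $\ell$ at once by H\"older's inequality.

For Theorem \ref{thm:dimension} it is an entropy estimate, Lemma \ref{lem:entropy}. It shows that, for $v<\gamma/(1-\gamma)$, the law of $2^nx$ modulo one has entropy $vn\log2-o(n)$ at scale $2^{-vn}$. This fails for $v>\gamma/(1-\gamma)$, because only $\gamma(1+v)n+O(1)$ digits of $x$ matter at that scale. In the proof, a block of Cantor digits is replaced by a block that is unrestricted with probability $\gamma$ and zero otherwise. The resulting problem is linear and is settled by the Subspace Theorem. Such comparisons with an erasure channel are familiar in information theory; see Samorodnitsky \cite{Sam}.

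Throughout, $e(t)=e^{2\pi it}$ and $x^{(m)}=\sum_{j\le m}2\omega_j3^{-j}$. A \emph{cylinder of level $m$} is a subset of $C$ obtained by fixing $x^{(m)}$. In expectations and entropies, $x$ has law $\mu$.

\section{Pointwise Fourier estimates}

We use the following case of the theorem of Baker and W\"ustholz \cite{BW}. If $1\le j\le n$ and $1\le u,p\le A$ are integers, with $n,A\ge3$, and if $\Lambda=n\log2-j\log3+\log(u/p)$ is nonzero, then
\begin{equation}\label{eq:BW}
|\Lambda|\ge\exp(-c_0\log A\log n),
\end{equation}
where $c_0$ is absolute.

\begin{lemma}\label{lem:gap}
Let $n,j,\ell$ be integers such that $t=\gamma n-j$ lies in $[1,n/4]$ and $0<|\ell|\le3^t$. Then, for an absolute constant $c_1$,
\[
\|\ell2^n3^{-j}\|\ge3^{-c_1t\log n}.
\]
\end{lemma}

\begin{proof}
Let $p$ be an integer nearest to $|\ell|2^n3^{-j}=|\ell|3^t$, so that $3\le p\le3^{2t}+1$. As $j>t$, we have $3^j\nmid\ell$. Hence $\Lambda=\log(|\ell|2^n3^{-j}/p)$ is nonzero, and $|\Lambda|\le2|e^\Lambda-1|\le\|\ell2^n3^{-j}\|$. Now apply \eqref{eq:BW}.
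\end{proof}

For integers $a\ge0$ and $L\ge2$, define
\[
\cL=\{\ell_1+2^a\ell_2:\ell_1,\ell_2\in\ZZ,\ |\ell_1|,|\ell_2|\le L\},
\qquad \kappa=\cos(\pi/10).
\]

\begin{lemma}\label{lem:window}
Suppose that $\|\ell\theta\|\ge3^{-G}$ for all nonzero $\ell\in\cL-\cL$. Then, for $w\ge1$,
\[
\sum_{\ell\in\cL}\ \prod_{0\le i\le G}|\cos(\pi3^i\ell\theta)|^w\le(1+4\kappa^w)^{c_2\log L},
\]
where $c_2$ is absolute.
\end{lemma}

\begin{proof}
For nonzero $\ell\in\cL-\cL$, let $i(\ell)\in[0,G]$ be the integer with $1/4\le3^{i(\ell)}\|\ell\theta\|<3/4$. Then $\|3^{i(\ell)}\ell\theta\|\ge1/4$. Let $\mathcal I$ be the set of all the values $i(\ell)$.

We first show that $\#\mathcal I\ll\log L$. Choose $s\ge\#\mathcal I/2$ elements $q_1,\dots,q_s$ of $\cL-\cL$ with $i(q_{k+1})\ge i(q_k)+2$. After changing signs, we may assume that $q_k\theta\equiv\|q_k\theta\|$ modulo one. Since $\|q_{k+1}\theta\|\le\|q_k\theta\|/3$, the $2^s$ subset sums of the $q_k\theta$ are distinct modulo one. The subset sums of the $q_k$ take at most $(4sL+1)^2$ values. Thus $2^s\le(4sL+1)^2$, which gives $s\ll\log L$.

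Now cut the circle into five equal arcs, one of them centred at $0$. Attach to $\ell\in\cL$ the list of the arcs containing $3^i\ell\theta$, for $i\in\mathcal I$. Distinct $\ell,\ell'$ have different entries at $i(\ell-\ell')$. On four of the arcs we have $|\cos\pi t|\le\kappa$. Summing over all lists gives the bound $(1+4\kappa^w)^{\#\mathcal I}$.
\end{proof}

For $\alpha\in\{1/4,1/2\}$, put
\[
\mathcal J_\alpha=\{j\in\ZZ:n^\alpha\le\gamma n-j\le n^{\alpha+1/12}\},
\qquad Z_\alpha=2^n\sum_{j\in\mathcal J_\alpha}\frac{2\omega_j}{3^j}.
\]

\begin{lemma}[Pointwise Fourier estimate]\label{lem:fourier}
Let $L=\lfloor e^{10R(n)}\rfloor$. As $n\to\infty$, uniformly for $0\le a\le n^\alpha$,
\[
\sum_{\ell\in\cL\setminus\{0\}}|\EE\,e(\ell Z_\alpha)|=o(1).
\]
\end{lemma}

\begin{proof}
Put $B=(\log n)^2$ and $w=\lfloor\log n/(24\log\log n)\rfloor$, so that $B^w\le n^{1/12}$. For $1\le k\le w$, choose an integer $j_k$ such that $t_k=\gamma n-j_k$ lies in $[n^\alpha B^{k-1},n^\alpha B^{k-1}+1)$. Set
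\[
\theta_k=2^{n+1}3^{-j_k},\qquad G_k=c_1t_k\log n,\qquad
F_k(\ell)=\prod_{0\le i\le G_k}|\cos(\pi3^i\ell\theta_k)|.
\]
For large $n$ we have $t_k+G_k<n^\alpha B^k$. The integer intervals $[j_k-G_k,j_k]$ are then disjoint subsets of $\mathcal J_\alpha$, and
\[
|\EE\,e(\ell Z_\alpha)|=\prod_{j\in\mathcal J_\alpha}|\cos(2\pi\ell2^n3^{-j})|\le\prod_{k=1}^wF_k(\ell).
\]
Every $\ell\in\cL-\cL$ satisfies $|2\ell|\le8L2^{n^\alpha}\le3^{t_k}$. By Lemma \ref{lem:gap}, the hypothesis of Lemma \ref{lem:window} holds for $\theta_k$ and $G_k$. Since $F_k(0)=1$, H\"older's inequality gives
\[
\sum_{\ell\in\cL\setminus\{0\}}\prod_{k=1}^wF_k(\ell)
\le\prod_{k=1}^w\Big(\sum_{\ell\in\cL\setminus\{0\}}F_k(\ell)^w\Big)^{1/w}
\le\exp\big(40c_2R(n)\kappa^w\big)-1.
\]
Finally $R(n)\kappa^w\to0$, because $\log(1/\kappa)>0.05>24/500$.
\end{proof}

\section{Smooth approximation and overlaps}

Suppose that $e^{-2R(n)}\le\delta_n\le1$. Let $m_n$ be the least integer with $2^n3^{-m_n}\le\delta_n/2$, so that
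\begin{equation}\label{eq:mn}
\gamma n\le m_n\le\gamma n+O(R(n)).
\end{equation}
Let $I_n\subset\RR/\ZZ$ be an arc of length $|I_n|\ge\delta_n$, and define
\[
A_n=\{x\in C:2^nx^{(m_n)}\in I_n\}.
\]

\begin{lemma}\label{lem:overlap}
The following hold as $n\to\infty$, uniformly in all other data. If $P$ is a cylinder of level less than $\gamma n-n^{1/3}$, then
\begin{equation}\label{eq:first}
\mu(A_n\cap P)=(1+o(1))|I_n|\,\mu(P).
\end{equation}
If $P$ has level at most $n/2$ and $n'>n$, then
\begin{equation}\label{eq:second}
\mu(A_n\cap A_{n'}\cap P)\le(1+o(1))\big(|I_n|+2^{n-n'}\big)|I_{n'}|\,\mu(P).
\end{equation}
\end{lemma}

\begin{proof}
Take $L$ as in Lemma \ref{lem:fourier}. For each arc $I$ there are trigonometric polynomials $S_I^\pm$ of degree at most $L$ such that
\[
S_I^-\le1_I\le S_I^+,\qquad |S_I^\pm|\ll1,\qquad\int(S_I^+-S_I^-)\ll L^{-1/2}.
\]
Indeed, move the ends of $I$ outwards or inwards by $L^{-1/2}$, convolve with the Fej\'er kernel, and add or subtract a constant of size $O(L^{-1/2})$.

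Condition on the digits outside $\mathcal J_{1/4}$, which include those defining $P$. Then $2^nx^{(m_n)}=Z_{1/4}+c$ with $c$ fixed. The Fourier coefficients of $S_{I_n}^\pm$ are $O(|I_n|)$, and their constant terms are $(1+o(1))|I_n|$. So \eqref{eq:first} follows from Lemma \ref{lem:fourier}.

Put $a=n'-n$. If $a>\sqrt n$, then $m_n<\gamma n'-(n')^{1/3}$, and \eqref{eq:second} follows from two applications of \eqref{eq:first}. If $a\le\sqrt n$, condition on the digits outside $\mathcal J_{1/2}$. The indicator of $A_n\cap A_{n'}$ is then at most $\Phi(Z_{1/2})$, where
\[
\Phi(t)=S_{I_n}^+(t+c)\,S_{I_{n'}}^+(2^at+c')
\]
with $c,c'$ fixed. This function is nonnegative and its frequencies lie in $\cL$. Its Fourier coefficients are bounded by $\int\Phi$, so Lemma \ref{lem:fourier} gives $\EE\,\Phi(Z_{1/2})\le(1+o(1))\int\Phi$. Moreover,
\[
\int\Phi\le(|I_n|+2^{-a})|I_{n'}|+O(L^{-1/2}).
\]
The last term is $o(|I_n||I_{n'}|)$, since $R(n')\sim R(n)$.
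\end{proof}

\section{Entropy estimates}

We write $H$ for Shannon entropy, with natural logarithms. The first lemma is a known sharp contraction inequality for the colouring channel; see Gu and Polyanskiy \cite{GP}. We include a proof.

\begin{lemma}\label{lem:digit}
Let $u$ be a random element of $\ZZ/3\ZZ$, and let $\omega$ be independent of $u$ and uniform on $\{0,1\}$. Then
\[
H(u-\omega)\ge\log2+(1-\gamma)H(u).
\]
\end{lemma}

\begin{proof}
Let $(p_0,p_1,p_2)$ be the law of $u$. The probabilities of $u-\omega$ are the numbers $(1-p_i)/2$. We must therefore show that $\sum F(p_i)\ge0$, where
\[
F(t)=ct\log t-(1-t)\log(1-t),\qquad c=2(1-\gamma)\in(1/2,1).
\]
On the boundary of the simplex, the sum equals $(1-c)H(u)\ge0$.

Consider an interior minimum. The function $F''(t)=c/t-1/(1-t)$ is positive below $t_0=c/(1+c)$ and negative above it. Hence at most one $p_i$ exceeds $t_0$. The other two have the same value of $F'$, so they are equal. It remains to treat $G(t)=2F(t)+F(1-2t)$ on $[0,1/2]$. We have $G(0)=G(1/3)=G'(1/3)=0$ and
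\[
G''(t)=\frac{2\big((2-c)t-(1-c)\big)}{t(1-t)(1-2t)}.
\]
Put $t_1=(1-c)/(2-c)<1/3$. On $[t_1,1/2]$ the function $G$ is convex with a double zero, so it is nonnegative. On $[0,t_1]$ it is concave and nonnegative at both ends.
\end{proof}

Let $C_b$ be the set of integers in $[0,3^b)$ whose ternary digits are all $0$ or $1$.

\begin{lemma}[Erasure comparison]\label{lem:erasure}
Let $\xi$ be an element of a finite abelian group, and let $V$ be a random element of that group. Let $X$ be uniform on $C_b$ and $U$ uniform on $\{0,\dots,3^b-1\}$, with $V,X,U$ independent. Then
\[
H(X\mid V+X\xi)\le\gamma H(U\mid V+U\xi)+\log2.
\]
\end{lemma}

\begin{proof}
Put $Y=V+U\xi$ and $U'=U-X+3^b\iota$, where $\iota\in\{0,1\}$ is chosen so that $0\le U'<3^b$. Denote ternary digits by subscripts, starting from the least significant. Then $U'_j$ is $U_j-X_j$ minus a borrow, modulo $3$. The borrow and $U'_{<j}$ are determined by $U_{<j}$ and $X_{<j}$. By Lemma \ref{lem:digit},
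\[
H(U'_j\mid U'_{<j},Y)\ge H(U'_j\mid U_{<j},X_{<j},Y)\ge\log2+(1-\gamma)H(U_j\mid U_{<j},Y).
\]
Summing over $j$ gives $H(U'\mid Y)\ge b\log2+(1-\gamma)H(U\mid Y)$. Consequently
\[
H(X\mid U',Y)=b\log2+H(U\mid Y)-H(U'\mid Y)\le\gamma H(U\mid Y).
\]
The variable $U'$ is independent of $(X,V)$, and $Y$ is determined by $V+X\xi$, $U'$ and $\iota$. Hence
\[
H(X\mid V+X\xi)=H(X\mid V+X\xi,U')\le\log2+H(X\mid U',Y).\qedhere
\]
\end{proof}

For the proof of Theorem \ref{thm:dimension}, fix $0<v<\gamma/(1-\gamma)$ and put
\[
\rho=\frac v{1+v}<\gamma,\qquad r=\lceil\gamma vn\rceil,\qquad m=\lceil\gamma n\rceil+r,\qquad J=\lfloor(1-\rho/\gamma)m\rfloor.
\]
The dimension to be established is $\gamma-\rho$. We have
\begin{equation}\label{eq:scales}
r=\rho m+O(1),\qquad 3^{-r}\le2^{-vn}\le3^{1-r},\qquad 3^{-r-1}\le2^n3^{-m}\le3^{-r}.
\end{equation}

We need a consequence of the $p$-adic Subspace Theorem due to Evertse \cite[Theorem 2]{Ev}. For a nonzero integer $q$, let $[q]$ be its largest divisor coprime to $6$. If $q_0,\dots,q_s$ are integers and no nonempty subsum of $q_0+\dots+q_s$ vanishes, then, for every $\varepsilon>0$,
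\begin{equation}\label{eq:evertse}
|q_0+\dots+q_s|\prod_{i=0}^s[q_i]\gg_{s,\varepsilon}\max_i|q_i|^{1-\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:subspace}
Fix $d\ge1$ and $\rho'<\rho$, and let $n$ be large. Suppose that $bd\le m$ and that $S\subset\{0,\dots,d-1\}$ satisfies $b\,\#S\le\rho'm$. If the integers $u_l$, $l\in S$, are not all zero and $|u_l|<3^b$, then
\[
\Big|2^{n+1}\sum_{l\in S}u_l3^{bl}-p3^m\Big|\ge2^{n+1}\qquad\text{for all }p\in\ZZ.
\]
\end{lemma}

\begin{proof}
Discard the $u_l$ that vanish. Every nonempty subsum of $\sum u_l3^{bl}$ is then nonzero and smaller than $3^m$ in absolute value, so it is not divisible by $3^m$.

Suppose that the inequality fails. Then $p\ne0$. The integers $-p3^m$ and $2^{n+1}u_l3^{bl}$ have no vanishing subsum, and they are at most $3^{2m}$ in absolute value. By \eqref{eq:evertse},
\[
2^{n+1}|p|\,3^{\rho'm}\gg|p|\,3^{m-2\varepsilon m}.
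\]
As $2^n\ll3^{(1-\rho)m}$, this is impossible when $2\varepsilon<\rho-\rho'$ and $n$ is large.
\end{proof}

Divide $\RR/\ZZ$ into $3^r$ equal half-open arcs, and let $\Delta=\Delta(x)$ be the arc containing $2^nx$.

\begin{lemma}[Entropy estimate]\label{lem:entropy}
As $n\to\infty$,
\[
r\log3-o(n)\le H(\Delta\mid x^{(J)})\le H(\Delta)\le r\log3.
\]
\end{lemma}

\begin{proof}
Only the first inequality needs proof. Fix $0<\lambda<\rho/\gamma$, a number $\rho'\in(\gamma\lambda,\rho)$, and $d\ge1$. Put $b=\lfloor\lambda m/d\rfloor$ and $k=bd$. Consider random integers $W=\sum_{0\le l<d}W_l3^{bl}$ with independent blocks $0\le W_l<3^b$. Let $\Xi$ be independent of these and uniform on $\{0,\dots,2^{n+1}-1\}$. Define
\[
Y(W)=2^{n+1}W+\Xi\in\ZZ/3^m\ZZ,\qquad D(W)=H(W\mid Y(W)).
\]
The chain rule gives, for each $l$,
\[
D(W)=H(W_l\mid Y(W))+D(W-W_l3^{bl}).
\]
Suppose that $W_l$ is uniform on $C_b$. Form $W'$ by making this block uniform on $\{0,\dots,3^b-1\}$, and $W''$ by making it zero. The last identity and Lemma \ref{lem:erasure} show that
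\[
D(W)\le\gamma D(W')+(1-\gamma)D(W'')+\log2.
\]
Start with $X$ uniform on $C_k$, and apply this to each block in turn. We obtain
\[
D(X)\le\EE_S\,D(U_S)+d\log2.
\]
Here $S$ contains each $l<d$ independently with probability $\gamma$, and $U_S$ has uniform blocks on $S$ and zero blocks elsewhere.

If $b\,\#S\le\rho'm$, then $Y(U_S)$ determines $U_S$ by Lemma \ref{lem:subspace}, so $D(U_S)=0$. The remaining sets $S$ have probability $O(1/d)$ by Chebyshev's inequality, and always $D(U_S)\le m\log3$. Thus, for large $n$,
\begin{equation}\label{eq:HY}
H(Y(X))=H(X)+H(\Xi)-D(X)\ge(k+n)\log2-O(m/d+d),
\end{equation}
with a constant independent of $d$.

Now take $X=\sum_{m-k<j\le m}\omega_j3^{m-j}$. It is independent of $x^{(m-k)}$, and
\[
2^nx=2^nx^{(m-k)}+2^{n+1}3^{-m}X+O(3^{-r}).
\]
Given $\Delta$ and $x^{(m-k)}$, there are only $O(2^n)$ possible values of $Y(X)$, by \eqref{eq:scales}. Hence
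\[
H(Y(X))\le H(\Delta\mid x^{(m-k)})+n\log2+O(1).
\]
Since $m-k\ge J$, comparison with \eqref{eq:HY} gives
\[
\liminf_{n\to\infty}\frac{H(\Delta\mid x^{(J)})}m\ge\lambda\log2-O(1/d).
\]
Let $d\to\infty$ and then $\lambda\to\rho/\gamma$. The right side tends to $\rho\log3$.
\end{proof}

\section{Convergence estimates}

An entropy bound leaves an exceptional set of measure $o(1)$. We make this exponentially small by the standard blowing-up argument. We use the following form of concentration of measure \cite[Proposition 2.1.1]{Tal}. If $B\subset\{0,1\}^m$ and $B'$ is its Hamming neighbourhood of radius $\eta m$, then, for the uniform measure,
\begin{equation}\label{eq:concentration}
\mathbb P(B)\,(1-\mathbb P(B'))\le e^{-\eta^2m}.
\end{equation}

\begin{lemma}\label{lem:light}
Let $\varepsilon>0$. For $\mu$-almost every $z$ and all large $n$,
\[
\mu\{x:\|2^n(x-z)\|\le4\cdot3^{-r}\}\le9\cdot3^{-r}e^{\varepsilon n}.
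\]
\end{lemma}

\begin{proof}
Call an arc \emph{heavy} if $\Delta$ takes that value with probability greater than $3^{-r}e^{\varepsilon n}$. There are at most $3^re^{-\varepsilon n}$ heavy arcs. Let $B$ be the union of the cylinders of level $m$ that contain a point $z$ with $2^nz$ within $4\cdot3^{-r}$ of a heavy arc. The asserted bound holds for $z\notin B$.

Let $B'$ consist of the points obtained from $B$ by changing at most $\eta m$ of the first $m$ digits. Such a change adds to the point one of at most $\sum_{i\le\eta m}2^i\binom mi$ numbers. So, if $\eta$ is small in terms of $\varepsilon$ and $v$, then $\Delta$ takes at most $3^re^{-\varepsilon n/2}$ values on $B'$ for large $n$. It follows that
\[
H(\Delta)\le\log2+r\log3-\mu(B')\,\varepsilon n/2.
\]
By Lemma \ref{lem:entropy}, $\mu(B')\to0$. Then \eqref{eq:concentration} gives $\mu(B)\le2e^{-\eta^2m}$ for large $n$, and the Borel--Cantelli lemma applies.
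\end{proof}

\subsection{Proof of the convergence part of Theorem \ref{thm:measure}}

Put $\delta_n=\max\{\psi(2^n),e^{-2R(n)}\}$. By \eqref{eq:h} we have $\sum\delta_nh(n)<\infty$, and in particular $\delta_n\to0$. Let $I_n$ be the arc of radius $2\delta_n$ about $y_n$. Then $W_2(\psi,\mathbf y)\subset\limsup A_n$.

By \eqref{eq:first}, the set $A_n$ consists of $O(2^{m_n}\delta_n)$ cylinders of diameter $3^{-m_n}$. By \eqref{eq:h} and \eqref{eq:mn},
\[
f(3^{-m_n})=2^{-m_n}h(m_n/\gamma)\ll2^{-m_n}h(n).
\]
The cylinders with $n\ge N$ therefore form a cover of total $f$-cost $O(\sum_{n\ge N}\delta_nh(n))$, which tends to zero. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:dimension}}

Let $v<\gamma/(1-\gamma)$. By \eqref{eq:scales}, a cylinder of level $m$ that meets $\{x:\|2^n(x-z)\|<2^{-vn}\}$ lies in the set of Lemma \ref{lem:light}. For almost every $z$ and large $n$, the number of these cylinders is at most
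\[
9\cdot2^m3^{-r}e^{\varepsilon n}\ll3^{(\gamma-\rho+2\varepsilon)m}.
\]
Hence $\dim_H(V(v)\cap(C-z))\le\gamma-\rho+2\varepsilon$. Apply this for all rational $\varepsilon>0$ and all rational $v\in(0,\gamma/(1-\gamma))$. Since $V(v)$ decreases with $v$, the upper bound follows for every $v>0$. \qed

\section{Divergence estimates}

A \emph{step measure} is a measure whose density with respect to $\mu$ is constant on the cylinders of some level. The next lemma is a form of Falconer's construction for sets with large intersections \cite{Fal}.

\begin{lemma}\label{lem:limsup}
Let $f$ be a dimension function with $g(j):=2^jf(3^{-j})\to\infty$, and let $E_n\subset C$. Suppose that there is a constant $K$ with the following property. For every cylinder $Q$, of level $a$ say, and every $N$, there is a step probability measure $\nu_Q$ supported in $Q\cap\bigcup_{n\ge N}E_n$ such that
\begin{equation}\label{eq:frostman}
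\nu_Q(P)\le K\,\frac{f(3^{-j})}{f(3^{-a})}
\end{equation}
for all cylinders $P\subset Q$ of level $j\ge a$. Then $\cH^f(\limsup E_n)=\infty$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and choose $j_0$ with $g(j)\ge1/\varepsilon$ for $j\ge j_0$. We construct step probability measures $\sigma_i$ with decreasing supports such that
\begin{equation}\label{eq:sigma}
\sigma_i(P)\le\varepsilon f(3^{-j})\qquad\text{for all cylinders $P$ of level }j\ge j_0.
\end{equation}
Start with $\sigma_0=\mu$. Suppose that the density of $\sigma_i$ is at most $M$. Choose $a\ge j_0$ so large that this density is constant on cylinders of level $a$ and $KM\le\varepsilon g(a)$. Set $\sigma_{i+1}=\sum_Q\sigma_i(Q)\nu_Q$, where $Q$ runs over the cylinders of level $a$ and $N=i+1$. The masses of cylinders of level at most $a$ are unchanged. For $j\ge a$ we get $\sigma_{i+1}(P)\le KMf(3^{-j})/g(a)$. So \eqref{eq:sigma} persists.

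A weak limit point $\sigma$ of the $\sigma_i$ is supported in $\limsup E_n$ and satisfies \eqref{eq:sigma}. A set of diameter $t\in[3^{-j},3^{1-j})$ meets at most two cylinders of level $j$. For small $t$ its $\sigma$-measure is therefore at most $2\varepsilon f(t)$. The mass distribution principle gives $\cH^f(\limsup E_n)\ge1/(2\varepsilon)$.
\end{proof}

Keep the parameters of \eqref{eq:scales}, fix $0<v'<v$, and put
\[
E_n(z)=\{x\in C:\|2^n(x-z)\|<2^{-v'n}\}.
\]
Call $z$ \emph{$(n,\eta)$-good} if $E_n(z)$ supports a measure $\nu$, with density constant on cylinders of level $m$, such that
\begin{equation}\label{eq:good}
\nu(C)\ge1-\eta,\qquad \nu(P)\le2^{-(1-\eta)j}\quad\text{for all $P$ of level }j\le(1-\eta)J.
\end{equation}
The error $o(n)$ in Lemma \ref{lem:entropy} is too large to give this directly for small $j$. We get around this using the shift $T$, which deletes the first digit and preserves $\mu$.

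\begin{lemma}\label{lem:good}
For every sufficiently small $\eta>0$, the measure of the set of $(n,\eta)$-good points tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi_j(x)$ be the conditional probability of the $j$th digit of $x$, given $\Delta(x)$ and $x^{(j-1)}$. By the chain rule and Lemma \ref{lem:entropy},
\[
\sum_{j\le J}\EE\log(2\pi_j)=J\log2-H(x^{(J)}\mid\Delta)=H(\Delta)-H(\Delta\mid x^{(J)})=o(n).
\]
Put $d_j=\max\{0,\log(2\pi_j)\}$. If the conditional law of the digit is $(p,1-p)$, then the conditional mean of $d_j$ is at most $|2p-1|$. By Pinsker's inequality, that of $\log(2\pi_j)$ is at least $(2p-1)^2/2$. The Cauchy--Schwarz inequality now gives $\sum_{j\le J}\EE\,d_j=o(n)$.

Say that $u\in[0,J)$ is \emph{bad} for $x$ if
\[
d_{u+1}(x)+\dots+d_{u+j}(x)>\eta j\log2\qquad\text{for some }1\le j\le J-u.
\]
Cover the bad indices from left to right by disjoint intervals $[u,u+j)$ of this kind. This shows that their number is at most $\sum_{j\le J}d_j(x)/(\eta\log2)$, which has mean $o(n)$. Hence there is an integer $u\le\eta J$, depending on $n$ but not on $x$, such that the set $B$ of points for which $u$ is bad has measure $o(1)$.

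Partition $C$ according to the values of $\Delta$ and $x^{(u)}$. By Markov's inequality, the atoms $\mathcal A$ with $\mu(\mathcal A\cap B)>\eta\mu(\mathcal A)$ have total measure $o(1)$. Let $z$ lie in any other atom $\mathcal A$ of positive measure. Let $\nu_0$ be the image under $T^u$ of $\mu|_{\mathcal A\setminus B}/\mu(\mathcal A)$, so that $\nu_0(C)\ge1-\eta$. If a cylinder $P$ of level $j\le J-u$ has $\nu_0(P)>0$, then for some $x\in\mathcal A\setminus B$ with $T^ux\in P$,
\[
\nu_0(P)\le\pi_{u+1}(x)\cdots\pi_{u+j}(x)\le2^{-(1-\eta)j}.
\]
Thus $\nu_0$ satisfies \eqref{eq:good}.

For $x\in\mathcal A$ we have $T^ux-T^uz=3^u(x-z)$, and so $\|2^n(T^ux-T^uz)\|\le3^{u-r}$. Let $\nu$ be obtained by spreading $\nu_0$ evenly over each cylinder of level $m$. On its support,
\[
\|2^n(x-T^uz)\|\le3^{\eta J-r}+3^{-r}<2^{-v'n},
\]
provided that $\eta$ is small in terms of $v-v'$ and $n$ is large. So $T^uz$ is good for all $z$ outside a set of measure $o(1)$. Since $T^u$ preserves $\mu$, the lemma follows.
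\end{proof}

\subsection{Proof of the divergence part of Theorem \ref{thm:measure}}

Discard the small $n$ and those with $\psi(2^n)<e^{-2R(n)}$. For the others, put $\delta_n=\min\{\psi(2^n),1\}$. By \eqref{eq:h} we still have $\sum\delta_nh(n)=\infty$. Let $I_n$ be the open arc of length $\delta_n$ centred at $y_n$. Then $\limsup A_n\subset W_2(\psi,\mathbf y)$.

\smallskip
\noindent\textbf{Case 1}: $\sum\delta_n=\infty$. With $S_N=\sum_{n\le N}\mu(A_n)$, Lemma \ref{lem:overlap} gives $S_N\to\infty$ and
\[
\sum_{n,n'\le N}\mu(A_n\cap A_{n'})\le(1+o(1))S_N^2.
\]
By the second moment form of the Borel--Cantelli lemma, $\mu(\limsup A_n)=1$. If $h$ is bounded, then $\cH^f$ is a constant multiple of $\mu$ on $C$. If $h$ is unbounded, every set of positive $\mu$-measure has infinite $\cH^f$-measure. Either way the assertion follows.

\smallskip
\noindent\textbf{Case 2}: $\sum\delta_n<\infty$. Now $g(j)=2^jf(3^{-j})=h(j/\gamma)$ tends to infinity. We verify the hypothesis of Lemma \ref{lem:limsup} for the sets $A_n$.

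Let $Q$ have level $a$, and write $\mu_Q=\mu(\,\cdot\mid Q)$. We may take $N$ as large as we please, so assume that $\sum_{n\ge N}\delta_n\le1$. By Lemma \ref{lem:overlap}, we may also assume that for $n\ge N$,
\[
\mu_Q(A_n)\ge\tfrac34\delta_n,\qquad\sum_{N\le i<n}\mu_Q(A_i\cap A_n)\le3\delta_n.
\]
Let $A_n'$ be the set of points of $A_n$ that lie in fewer than $12$ of the sets $A_i$ with $N\le i<n$. Then $\mu_Q(A_n')\ge\delta_n/2$, and no point lies in more than $12$ of the $A_n'$. Choose $N'$ with
\[
S:=\sum_{N\le n\le N'}\delta_nh(n)\ge g(a),
\qquad\text{and put}\qquad
\nu=\frac1S\sum_{N\le n\le N'}h(n)\,\mu_Q|_{A_n'}.
\]
This is a step measure of mass at least $1/2$.

Let $P\subset Q$ have level $j$. By \eqref{eq:first}, the terms with $\gamma n-n^{1/3}>j$ contribute at most $2\mu_Q(P)$ to $\nu(P)$. The other terms have $n\le j/\gamma+\sqrt{j/\gamma}$, as $N$ is large, and so $h(n)\ll g(j)$. By the bounded overlap, they contribute $O(g(j)\mu_Q(P)/S)$. Altogether,
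\[
\nu(P)\ll\mu_Q(P)\,\frac{g(j)}{g(a)}=\frac{f(3^{-j})}{f(3^{-a})},
\]
with a constant depending only on $h$. Normalising $\nu$ gives \eqref{eq:frostman}, and hence $\cH^f(W_2(\psi,\mathbf y))=\infty$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:dimension}}

Fix $0<v'<v<\gamma/(1-\gamma)$. By Lemma \ref{lem:good}, almost every $z$ has the following property: for each small rational $\eta>0$, it is $(n,\eta)$-good for infinitely many $n$. Fix such a $z$, and let $0<\beta<1-\rho/\gamma$. We apply Lemma \ref{lem:limsup} to the sets $E_n(z)$ with $f(t)=t^{\gamma\beta}$, so that $f(3^{-j})=2^{-\beta j}$.

Given $Q$ of level $a$, choose a rational $\eta$ so small that
\[
(1-\eta)^2(1-\rho/\gamma)>\beta,\qquad\eta a\le1,\qquad1-\eta-(2^a-1)2^{-(1-\eta)a}\ge2^{-a-1}.
\]
Take a large $n\ge N$ for which $z$ is $(n,\eta)$-good, and let $\nu$ be as in \eqref{eq:good}. The third condition gives $\nu(Q)\ge2^{-a-1}$. Put $\nu_Q=\nu|_Q/\nu(Q)$ and $J'=\lfloor(1-\eta)J\rfloor$.

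Let $P\subset Q$ have level $j$. If $j\le J'$, then
\[
\nu_Q(P)\le2^{a+1-(1-\eta)j}\le4\cdot2^{-\beta(j-a)}.
\]
If $J'\le j\le m$, then $\nu_Q(P)\le2^{a+1-(1-\eta)J'}\le2^{-\beta m}$ for large $n$, by the first condition. If $j>m$, then $\nu_Q(P)\le2^{-\beta m}2^{m-j}\le2^{-\beta j}$. So \eqref{eq:frostman} holds with $K=4$.

Letting $\beta\to1-\rho/\gamma$, we conclude that for almost every $z$,
\[
\dim_H\big(V(v')\cap(C-z)\big)\ge\gamma-\rho=\frac1{1+v}+\gamma-1.
\]
Apply this for all rational $v'<v$ in $(0,\gamma/(1-\gamma))$. By the monotonicity of $V(\cdot)$, the lower bound holds for all exponents on a single set of full measure. \qed

\end{document}
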